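\documentclass[11pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=2.7cm]{geometry}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lema}[thm]{Lemma}
\newtheorem{coro}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{rmrk}[thm]{Remark}
\numberwithin{equation}{section}
\newcommand{\A}{\mathcal A}
\newcommand{\Al}{\mathcal A_{loc}}
\newcommand{\cL}{\mathcal L}
\newcommand{\bL}{\mathbb L}
\newcommand{\X}{\mathcal X}
\newcommand{\Z}{\mathbb Z}
\newcommand{\C}{\mathbb C}
\newcommand{\ii}{\mathrm i}
\newcommand{\ep}{\varepsilon}
\newcommand{\EXP}{\mathbf e}
\newcommand{\hh}{\mathbf h_0}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\mult}{\operatorname{mult}}

\begin{document}
\begin{center}
{\bf\large Dilation of quantum dynamical semigroups on UHF algebras\\
under an optimal summability condition}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
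\end{center}

\begin{abstract}
Every quantum dynamical semigroup of Matsui's class on a UHF algebra is shown to have an
Evans--Hudson dilation, with no commutativity or trace assumption. Matsui's second moment
condition is moreover relaxed to an Osgood condition, which is proved to be optimal, both for the
existence of the semigroup and for the existence of the flow when the semigroup is given.
The flows are covariant, and they are ergodic whenever the semigroup is.
\end{abstract}

\section{Introduction}

An Evans--Hudson (EH) dilation represents a quantum dynamical semigroup (QDS), that is, a
$C_0$-semigroup of completely positive contractions, as the vacuum expectation of a flow of
$*$-homomorphisms solving a quantum stochastic differential equation (QSDE). For bounded
generators on a separable unital $C^*$-algebra such dilations were constructed in \cite{GPS}. A
natural class of unbounded generators was introduced by Matsui \cite{Ma} on the UHF algebra
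$\A=\bigotimes_{\Z^d}M_N(\C)$. Their Lindblad operators are all the translates of elements
$a_l=\sum_g c_{l,g}U_g$, where $U_g$ is a Weyl unitary acting on $|g|$ sites, and
\begin{equation}\label{matsui}
\sum_{l}\sum_g|c_{l,g}|\,|g|^2<\infty .
\end{equation}

Goswami, Sahu and Sinha \cite{GSS} dilated these semigroups when there is a single element
$r=a_1$ and it lies in the commutative algebra generated by the translates of one Weyl matrix.
Their iteration converges because the translates of $r$ and $r^*$ commute. Das, Goswami and Sinha
\cite{DGS} treated further cases by a Trotter product formula, resting on a criterion for
multiplicativity whose hypotheses include $tr(\cL(x^*x))\le0$ (see Remark \ref{dgs}). Belton and
Wills \cite{BW} construct flows when the iterates of the structure maps grow at most
geometrically, and Sahu and Singh \cite{SS} when these maps preserve an increasing sequence of
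matrix algebras. As far as we know, the problem has remained open for a general member of
Matsui's class. The semigroups alone can also be obtained from Lieb--Robinson bounds under
assumptions of spatial decay \cite{NVZ,RWW}; no such decay is assumed here.

In section 3 we construct the EH flow for the whole of Matsui's class, allowing a Hamiltonian as
well. The semigroup and the flow are both obtained under a condition weaker than
(\ref{matsui}), namely $\int_0^1d\ep/\omega(\ep)=\infty$ for a modulus $\omega$ formed from the
sizes of the coefficients. In section 4 we show that this is the exact threshold: below any
concave modulus for which the integral converges, there is a model with a semigroup but no flow,
and a model given by a single $r$ with no semigroup. In particular the weight $|g|^2$ in
(\ref{matsui}) can be replaced by $|g|^2/\log(2+|g|)$, but not by $|g|^2/\log^{1+\beta}(2+|g|)$
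for any $\beta>0$. Sections 5 and 6 extend the covariance and ergodicity results of \cite{GSS}.

Multiplicativity of a flow is a question about its two-point motion. This is familiar for
classical flows \cite{LR}, and in \cite{DGS} the projective tensor product is used for a related
purpose. Our main observation is that the two-point motion is contractive for the
\emph{Haagerup} tensor norm. This lets us apply to it the oscillation estimates that Liggett
\cite{Li} and Matsui \cite{Ma} used for the one-point motion.

\section{Notation and preliminaries}

Fix $N\ge2$ and $d\ge1$. The algebra $\A$ acts on $\hh=L^2(\A,tr)$, and $\tau_k$ is the
translation by $k\in\Z^d$. We write $\A_\Lambda$ for the algebra of a set of sites $\Lambda$, and
$\Al$ for the union of the $\A_\Lambda$ with $\Lambda$ finite. For $x\in\Al$, $\supp x$ is the
least $\Lambda$ with $x\in\A_\Lambda$, and $|x|$ is its cardinality. Let $U,V\in M_N(\C)$ be
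unitaries with $U^N=V^N=1$ and $UV=e^{2\pi\ii/N}VU$, and let $b^{(k)}$ be the copy of a matrix $b$
at the site $k$. For a finitely supported $g=(g',g''):\Z^d\to\Z_N^2$ put
$U_g=\prod_k(U^{g'(k)}V^{g''(k)})^{(k)}$ and $|g|=|U_g|$. These Weyl unitaries form a basis of
$\Al$.

By a \emph{model} we mean a countable collection of absolutely convergent series of local elements
\[
h=\sum_{p\ge1}h_p\quad(h_p=h_p^*),\qquad a_l=\sum_{p\ge1}a_{l,p}\quad(l=1,2,\dots)
\]
such that $\sum_{n\ge1}n\mu(n)<\infty$, where
\[
\mu(n)=\sum_{p:\,|h_p|=n}\|h_p\|+\sum_l\vartheta(a_l)\sum_{p:\,|a_{l,p}|=n}\|a_{l,p}\|,
\qquad \vartheta(a_l)=\sum_p\|a_{l,p}\| .
\]
The Weyl expansion of $a_l$ is one possible choice of series. The \emph{modulus} of the model is
the nondecreasing concave function
\[
\omega(\ep)=\sum_{n\ge1}\mu(n)\,n\min(1,n\ep),
\]
and the \emph{Osgood condition} is
\begin{equation}\label{O}
\int_0^1\frac{d\ep}{\omega(\ep)}=\infty .
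\end{equation}
Let $I$ be the set of pairs $i=(l,k)$ with $k\in\Z^d$, and put $r_i=\tau_k(a_l)$. The structure
maps are $\delta_i(x)=[x,r_i]$, $\delta_i^\dag(x)=[r_i^*,x]$ and the Lindbladian
\begin{equation}\label{lind}
\cL(x)=\ii\sum_k[\tau_k(h),x]+\frac12\sum_{i\in I}\big(\delta_i^\dag(x)r_i+r_i^*\delta_i(x)\big),
\qquad x\in\Al .
\end{equation}
At most $|x||y|$ translates of a local element $y$ fail to commute with $x$. Hence, for local
$x$, the series (\ref{lind}) converges absolutely even after $h$ and the $a_l$ are expanded, and
$\sum_i\|\delta_i(x)\|^2<\infty$. A direct computation gives
\begin{equation}\label{str}
\cL(xy)=\cL(x)y+x\cL(y)+\sum_i\delta_i^\dag(x)\delta_i(y).
\end{equation}

We use three standard facts on semigroups in a Banach space \cite{EN}. The closure of a densely
defined dissipative operator $G$ generates a contraction semigroup if $1-G$ has dense range
(Lumer--Phillips). A bounded perturbation of a generator is a generator with the same cores, and
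its semigroup is given by the Dyson series. If generators of contraction semigroups converge to a
generator $G$ on a core of $G$, then the semigroups converge strongly (Trotter--Kato).

Let $\Gamma$ be the symmetric Fock space over $L^2(\mathbb R_+,l^2(I))$, with exponential vectors
$\EXP(f)$ and annihilation and creation processes $A_i,A_i^\dag$ \cite{HP,KRP}. The equation to
be solved is
\begin{equation}\label{EH}
dj_t(x)=\sum_ij_t(\delta_i^\dag x)\,dA_i+\sum_ij_t(\delta_ix)\,dA_i^\dag+j_t(\cL x)\,dt,
\qquad j_0(x)=x\otimes1 .
\end{equation}
Let $\mathcal S$ be the space of compactly supported step functions with finitely many nonzero
components. Put $E_fu=u\otimes\EXP(f)$ for $u\in\hh$, and
$\Theta_{c,c'}=\sum_i(\bar c_i\delta_i+c_i'\delta_i^\dag)$ for finitely supported
$c,c'\in l^2(I)$. A \emph{solution} of (\ref{EH}) is a family of linear maps
$j_t:\A\to\mathcal B(\hh\otimes\Gamma)$, with norms locally bounded in $t$, such that each
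$j_t(x)$ is adapted and weakly continuous and
\begin{equation}\label{weak}
E_f^*j_t(x)E_{f'}=\langle\EXP(f),\EXP(f')\rangle x
+\int_0^tE_f^*j_s\big(\cL x+\Theta_{f(s),f'(s)}x\big)E_{f'}\,ds
\end{equation}
weakly, for $x\in\Al$ and $f,f'\in\mathcal S$. An \emph{EH flow} is a solution consisting of unital
$*$-homomorphisms. For an EH flow the processes $j_t(x)$ are strongly continuous, so the
stochastic integrals in (\ref{EH}) exist, and (\ref{weak}) says that (\ref{EH}) holds on the
vectors $u\otimes\EXP(f')$.

The following is the usual semigroup decomposition, which expresses the Markov cocycle property
\cite{LW}.

\begin{lema}\label{rep}
Suppose that the closure $\hat\cL$ of $\cL$ generates a $C_0$-semigroup, and let $P^{c,c'}_t$ be
the semigroup generated by $\hat\cL+\Theta_{c,c'}$. Let $[0,t)$ be divided into consecutive
intervals of lengths $t_1,\dots,t_q$, on which $(f,f')$ takes the values
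$(c_1,c_1'),\dots,(c_q,c_q')$. Then every solution satisfies
\begin{equation}\label{coc}
E_f^*j_t(x)E_{f'}=\langle\EXP(f),\EXP(f')\rangle\,P_{t_1}^{c_1,c_1'}\cdots P_{t_q}^{c_q,c_q'}(x),
\qquad x\in\A .
\end{equation}
In particular there is at most one solution.
\end{lema}
\begin{proof}
Let $[s_0,s_1)$ be one of the intervals and $G$ the corresponding generator. For $u,v\in\hh$ the
functionals $\Phi_s(x)=\langle E_fu,j_s(x)E_{f'}v\rangle$ satisfy
$\Phi_s(x)=\Phi_{s_0}(x)+\int_{s_0}^s\Phi_{s'}(Gx)\,ds'$ on the core $\Al$, hence on the domain of
$G$. So $\Phi_s(e^{(s_1-s)G}x)$ is constant in $s$, and
$\Phi_{s_1}=\Phi_{s_0}\circ e^{(s_1-s_0)G}$.
\end{proof}

A \emph{finite system} consists of local elements $H=H^*$ and $R_i$ $(i\in I)$, only finitely many
of them nonzero. Its structure maps are defined as above, with $H$ and $R_i$ in place of
$\sum_k\tau_k(h)$ and $r_i$. By \cite{HP}, the equation
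\[
dW_t=\Big(\sum_i(R_i\,dA_i^\dag-R_i^*\,dA_i)-\big(\ii H+\tfrac12\textstyle\sum_iR_i^*R_i\big)dt\Big)W_t,
\qquad W_0=1,
\]
has a unitary solution in $\Al\otimes\mathcal B(\Gamma)$, and $W_t^*(x\otimes1)W_t$ is an EH flow
for these maps. The $\nu$-th \emph{truncation} of a model is the finite system obtained by keeping
only the terms $\tau_k(h_p)$ and $\tau_k(a_{l,p})$ with $l,p\le\nu$ and $k\in[-\nu,\nu]^d$. Its
maps and its flow carry the superscript $\nu$. Then $\delta_i^\nu\to\delta_i$ and
$\delta_i^{\nu\dag}\to\delta_i^\dag$ in norm, and $\cL^\nu x\to\cL x$ for local $x$. In particular
$\cL$ is dissipative. If $\hat\cL$ is a generator, then its semigroup $P_t$ is the strong limit of
$e^{t\cL^\nu}$ and so is a conservative QDS.

\section{Construction of the Evans--Hudson (EH) dilation}

On the algebraic tensor product $\X_0=\Al\otimes\Al$ take the Haagerup norm
\[
\|z\|=\inf\Big\{\Big\|\sum_ax_ax_a^*\Big\|^{1/2}\Big\|\sum_ay_a^*y_a\Big\|^{1/2}:\
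z=\sum_ax_a\otimes y_a\Big\},
\]
and let $\X$ be the completion. This is a cross norm, the map $\mult(x\otimes y)=xy$ extends to a
contraction $\X\to\A$, and $\|\phi\otimes\psi\|\le\|\phi\|_{cb}\|\psi\|_{cb}$ for completely
bounded maps $\phi,\psi$ \cite[Chapter 9]{ER}. Define the \emph{two-point generator}
$\bL:\X_0\to\X$ by
\begin{equation}\label{two}
\bL(x\otimes y)=\cL x\otimes y+x\otimes\cL y+\sum_i\delta_i^\dag x\otimes\delta_iy .
\end{equation}
This series too converges absolutely after expansion. The same formula defines the two-point
generator of a pair of finite systems, the first acting on $x$ and the second on $y$. For a pair
of truncations we denote it by $\bL^{\nu,\nu'}$. Thus $\bL^{\nu,\nu'}z\to\bL z$ for $z\in\X_0$ as
$\nu,\nu'\to\infty$.

\begin{lema}\label{contr}
The two-point generator $\bL'$ of any pair of finite systems generates a contraction semigroup on
$\X$.
\end{lema}
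\begin{proof}
Number as $1,\dots,q$ the indices used by either system. For the first system let $R$ be the
column with entries $R_i$, and for $s>0$ put
\[
G_s=\begin{pmatrix}-\ii sH&-\sqrt s\,R^*\\ \sqrt s\,R&0\end{pmatrix},\qquad
\pi_s(x)=e^{-G_s}(x\otimes1_{q+1})e^{G_s}.
\]
As $G_s^*=-G_s$, the map $\pi_s:\Al\to M_{q+1}(\Al)$ is a $*$-homomorphism. In terms of the
structure maps of this system, its entries are
\[
\pi_s(x)_{00}=x+s\cL x+O(s^{3/2}),\quad \pi_s(x)_{0i}=\sqrt s\,\delta_i^\dag x+O(s),\quad
\pi_s(x)_{i0}=\sqrt s\,\delta_ix+O(s).
\]
Define $\pi_s'$ from the second system in the same way, and set
$C_s(x\otimes y)=\sum_{i=0}^q\pi_s(x)_{0i}\otimes\pi_s'(y)_{i0}$. Since
\[
\sum_{a,i}\pi_s(x_a)_{0i}\big(\pi_s(x_a)_{0i}\big)^*=\pi_s\Big(\sum_ax_ax_a^*\Big)_{00},\qquad
\sum_{a,i}\big(\pi_s'(y_a)_{i0}\big)^*\pi'_s(y_a)_{i0}=\pi_s'\Big(\sum_ay_a^*y_a\Big)_{00},
\]
$C_s$ is a contraction. For all large finite $\Lambda$ it preserves the finite dimensional space
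$\A_\Lambda\otimes\A_\Lambda$, and there $C_s=1+s\bL'+O(s^{3/2})$. So
$e^{t\bL'}z=\lim_nC_{t/n}^{\,n}z$ has norm at most $\|z\|$ for $z\in\X_0$.
\end{proof}

\begin{lema}\label{uniq}
Assume (\ref{O}). Let $\Phi_t\in\X^*$ be weak$^*$ continuous in $t\ge0$, with
$\Phi_t(z)=\int_0^t\Phi_s(\bL z)\,ds$ for all $z\in\X_0$. Then $\Phi_t=0$ for all $t$.
\end{lema}
\begin{proof}
We may assume that $\mu\ne0$. For local $a,b$ put
$\mathcal K_{a,b}(x)=\frac12([a^*,x]b+a^*[x,b])$ and
\[
\mathbb H(a)=\ii[a,\cdot]\otimes1+1\otimes\ii[a,\cdot],\qquad
\mathbb K(a,b)=\mathcal K_{a,b}\otimes1+1\otimes\mathcal K_{a,b}+[a^*,\cdot]\otimes[\cdot,b].
\]
These have norms at most $4\|a\|$ and $8\|a\|\|b\|$ on $\X$. We have
$\bL z=\sum_\alpha L_\alpha z$, where $L_\alpha$ runs through the operators
$\mathbb H(\tau_kh_p)$ and $\mathbb K(\tau_ka_{l,p},\tau_ka_{l,p'})$. Let $\Lambda_\alpha$ be the
union of the supports of the arguments, and let $n_\alpha$ be $|h_p|$ or
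$\max(|a_{l,p}|,|a_{l,p'}|)$ respectively. Terms with $n_\alpha=0$ vanish. Counting translates
gives
\begin{equation}\label{count}
|\Lambda_\alpha|\le2n_\alpha,\qquad
\sum_{\alpha:\ k\in\Lambda_\alpha,\ n_\alpha=n}\|L_\alpha\|\le32\,n\mu(n)\qquad(k\in\Z^d).
\end{equation}

Let $\mathbb E_k$ be the normalized partial trace over the site $k$, applied to both tensor
factors. The $\mathbb E_k$ are commuting contractive idempotents on $\X$. Put $D_k=1-\mathbb E_k$
and $\|z\|_1=\sum_k\|D_kz\|$, a finite sum for $z\in\X_0$. The operator $L_\alpha$ commutes with
$\mathbb E_y$ for $y\notin\Lambda_\alpha$. Both $L_\alpha$ and
$[D_y,L_\alpha]=[L_\alpha,\mathbb E_y]$ vanish on the range of
$\prod_{k\in\Lambda_\alpha}\mathbb E_k$, and
$\|z-\prod_{k\in\Lambda_\alpha}\mathbb E_kz\|\le\sum_{k\in\Lambda_\alpha}\|D_kz\|$. Therefore
\begin{equation}\label{loc}
\|L_\alpha z\|\le\|L_\alpha\|\sum_{k\in\Lambda_\alpha}\|D_kz\|,\qquad
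\|[D_y,L_\alpha]z\|\le2\,1_{\Lambda_\alpha}(y)\,\|L_\alpha\|\sum_{k\in\Lambda_\alpha}\|D_kz\| .
\end{equation}
For an integer $M\ge0$ put $\lambda_M=\sum_{n\le M}n^2\mu(n)$ and $\eta_M=\sum_{n>M}n\mu(n)$. We
work on a bounded time interval and normalize so that $\|\Phi_t\|\le1$ there. Since
$\|\bL z\|\le32\eta_0\|z\|_1$, the function
\[
\varrho(t)=\sup\{|\Phi_t(z)|:z\in\X_0,\ \|z\|_1\le1\}
\]
is finite and Lipschitz, and $\varrho(0)=0$.

Fix $M$. Remove from the $\nu$-th truncation the terms with $|h_p|>M$ or $|a_{l,p}|>M$, and let
$\bL'$ be the two-point generator of the resulting finite system paired with itself. It is the sum
of the $L_\alpha$ over a finite set $F_\nu$, and $F_\nu$ increases to $\{\alpha:n_\alpha\le M\}$.
For $z\in\X_0$, the vector $z_s=e^{s\bL'}z$ stays in a finite dimensional subspace of $\X_0$, and
$\frac d{ds}D_yz_s=\bL'D_yz_s+[D_y,\bL']z_s$. By Lemma \ref{contr} and (\ref{loc}),
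\[
\|D_yz_s\|\le\|D_yz\|+\int_0^s\sum_k\gamma_{yk}\|D_kz_{s'}\|\,ds',\qquad
\gamma_{yk}=2\sum_{\alpha:\ n_\alpha\le M,\ y,k\in\Lambda_\alpha}\|L_\alpha\| .
\]
By (\ref{count}) the matrix $\gamma$ has norm at most $128\lambda_M$ on $l^1(\Z^d)$. Iterating,
we get $\|D_yz_s\|\le v_y(s)$, where $v(s)=e^{s\gamma}(\|D_kz\|)_k$ does not depend on $\nu$ and
$\sum_yv_y(s)\le e^{128\lambda_Ms}\|z\|_1$.

Differentiating $\Phi_{t+u-s}(z_s)$ in $s$ gives
\[
\Phi_{t+u}(z)=\Phi_t(z_u)+\int_0^u\Phi_{t+u-s}\big((\bL-\bL')z_s\big)\,ds .
\]
The integrand is bounded by
$\sum_yv_y(s)\sum_{\alpha\notin F_\nu,\,y\in\Lambda_\alpha}\|L_\alpha\|$. The inner sum is at most
$32\eta_0$, and its limit as $\nu\to\infty$ is at most $32\eta_M$. By dominated convergence,
\[
\varrho(t+u)\le e^{128\lambda_Mu}\big(\varrho(t)+32\eta_Mu\big).
\]
Thus $\varrho'\le128(\lambda_M\varrho+\eta_M)$ for every $M$, wherever $\varrho$ is
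differentiable. When $\varrho(t)>0$ we choose $M=\lfloor1/\varrho(t)\rfloor$, and this becomes
$\varrho'(t)\le128\,\omega(\varrho(t))$. If $\varrho(t_1)>0$ for some $t_1$, integration from the
last zero of $\varrho$ before $t_1$ gives $\int_0^{\varrho(t_1)}d\ep/\omega(\ep)\le128t_1$,
contrary to (\ref{O}).
\end{proof}

\begin{lema}\label{gen}
Under (\ref{O}), the closure $\hat\bL$ of $\bL$ generates a contraction semigroup on $\X$.
\end{lema}
\begin{proof}
The operator $\bL$ is dissipative, being the limit of the $\bL^{\nu,\nu}$. Let $\Phi\in\X^*$
vanish on $(1-\bL)\X_0$; we must show that $\Phi=0$. The functionals
$\Phi\circ e^{t\bL^{\nu,\nu}}$ have norm at most $\|\Phi\|$, and their values at each $z\in\X_0$
are Lipschitz in $t$, uniformly in $\nu$. As $\X$ is separable, a subsequence converges weak$^*$,
for all $t$, to a weak$^*$ continuous family $\Psi_t$ with $\|\Psi_t\|\le\|\Phi\|$ and
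$\Psi_t(z)=\Phi(z)+\int_0^t\Psi_s(\bL z)\,ds$. The family $e^t\Phi$ satisfies the same equation.
By Lemma \ref{uniq}, $e^t\Phi=\Psi_t$ for all $t$, which forces $\Phi=0$.
\end{proof}

These lemmas give the dilation.

\begin{thm}\label{main}
For every model satisfying (\ref{O}) the following hold.\\
(a) The closure of $\cL$ generates a conservative QDS $P_t$ on $\A$.\\
(b) The QSDE (\ref{EH}) has a unique solution $j_t$. It is an EH flow and satisfies (\ref{coc}). In
particular its vacuum expectation is $P_t$.\\
(c) For $x\in\A$ and $\xi\in\Gamma$ we have
$\|(j_t^\nu(x)-j_t(x))(1\otimes|\xi\rangle)\|\to0$. The range of $j_t$ lies in the multiplier
algebra of $\A\otimes\mathcal K(\Gamma)$, where $\mathcal K(\Gamma)$ denotes the compact operators.
\end{thm}
\begin{proof}
(a) By (\ref{str}), $(1-\cL)\Al=\mult\big((1-\bL)\X_0\big)$. This is dense in $\A$ by Lemma
\ref{gen}, so $\hat\cL$ is a generator.

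(b) and (c). Fix $f\in\mathcal S$, and define a linear map on $\X_0$ by
$\Psi_t^{\nu,\nu'}(x\otimes y)=E_f^*j_t^\nu(x)j_t^{\nu'}(y)E_f$. The quantum It\^o formula for
the two finite systems gives
\[
\Psi_t^{\nu,\nu'}(z)=\|\EXP(f)\|^2\mult(z)+\int_0^t\Psi_s^{\nu,\nu'}\big(\bL^{\nu,\nu'}_{f(s)}z\big)ds,
\qquad
\bL_c^{\nu,\nu'}=\bL^{\nu,\nu'}+\Theta^\nu_{c,c}\otimes1+1\otimes\Theta^{\nu'}_{c,c}.
\]
On $\A_\Lambda\otimes\A_\Lambda$, with $\Lambda$ large and finite, this is a linear differential
equation with piecewise constant coefficients. In the notation of Lemma \ref{rep}, its solution is
\[
\Psi_t^{\nu,\nu'}=\|\EXP(f)\|^2\,\mult\circ\exp\big(t_1\bL_{c_1}^{\nu,\nu'}\big)\cdots
\exp\big(t_q\bL_{c_q}^{\nu,\nu'}\big).
\]
Now $\Theta^\nu_{c,c}$ is the commutator with the skew-adjoint local element
$\sum_i(c_ir_i^{\nu*}-\bar c_ir_i^\nu)$, and so can be absorbed in the Hamiltonian. By Lemma
\ref{contr}, $\bL_c^{\nu,\nu'}$ therefore generates a contraction semigroup. As
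$\nu,\nu'\to\infty$ it converges on $\X_0$ to a bounded perturbation of $\hat\bL$. By Lemma
\ref{gen} and the Trotter--Kato theorem, $\Psi_t^{\nu,\nu'}(z)$ has a limit in norm. Hence for
local $x$,
\[
\|(j_t^\nu(x)-j_t^{\nu'}(x))E_f\|^2=
\big\|(\Psi_t^{\nu,\nu}-\Psi_t^{\nu,\nu'}-\Psi_t^{\nu',\nu}+\Psi_t^{\nu',\nu'})(x^*\otimes x)\big\|
\longrightarrow0 .
\]
The $j^\nu_t$ are contractions and the $\EXP(f)$ are total. So $j_t^\nu(x)(1\otimes|\xi\rangle)$
converges in norm for all $x\in\A$ and $\xi\in\Gamma$. In particular $j_t^\nu(x)$ has a strong
limit $j_t(x)$, and $j_t$ is an adapted unital $*$-homomorphism because each $j^\nu_t$ is.
Dominated convergence gives (\ref{weak}), which also yields weak continuity. Uniqueness and
(\ref{coc}) follow from Lemma \ref{rep}. Finally, for $b\in\A\otimes\mathcal K(\Gamma)$ the
products $j_t^\nu(x)b$ and $bj_t^\nu(x)$ lie in $\A\otimes\mathcal K(\Gamma)$ and converge in norm,
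so $j_t(x)$ is a multiplier.
\end{proof}

\begin{coro}\label{log}
Let $h=0$ and $a_l=\sum_gc_{l,g}U_g$, where $\sup_l|c_{l,0}|<\infty$ and
\[
\sum_l\sum_g|c_{l,g}|\frac{|g|^2}{\log(2+|g|)}<\infty .
\]
Then the conclusions of Theorem \ref{main} hold. In particular every semigroup of Matsui's class
has an EH dilation.
\end{coro}
\begin{proof}
The $\vartheta(a_l)$ are bounded, so $\sum_n\mu(n)n^2/\log(2+n)<\infty$. For $\ep\le1$ we have
$\min(1,n\ep)\le\ep\log(3/\ep)\,n/\log(2+n)$. This is clear for $n\le1/\ep$, and for larger $n$ it
holds because $n/\log(2+n)$ increases. Thus $\omega(\ep)\le C\ep\log(3/\ep)$, which gives
(\ref{O}). In Matsui's class $\sum_la_l^*a_l$ converges, so the $c_{l,0}$ are bounded. His
generator extends $\cL$, hence equals $\hat\cL$.
\end{proof}

\section{Optimality of the Osgood condition}

\begin{thm}\label{sharp}
Let $\omega_0:(0,1]\to(0,\infty)$ be such that $\omega_0(\ep)/\ep$ is nonincreasing and
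$\int_0^1d\ep/\omega_0(\ep)<\infty$. For every $N\ge2$ and $d\ge1$ there are models of the
following two kinds with $\omega\le\omega_0$ on $(0,1]$.\\
(a) Each $a_l$ is a multiple of a Weyl unitary, $h=0$, and the closure of $\cL$ generates a
conservative QDS, but (\ref{EH}) has no EH flow.\\
(b) There is a single element $a_1=r$, given by its Weyl expansion, $h=0$, and no QDS on $\A$ has
a generator extending $\cL$. The same can be achieved with a Hamiltonian $h$ and no $a_l$.
\end{thm}

Throughout this section $\Z$ is identified with the first axis of $\Z^d$, and $n_m=2^{2^m}$, so
that $n_{m+1}=n_m^2$. The letter $C$ denotes constants which may change from line to line.

\begin{lema}\label{rates}
There are numbers $J_m>0$, $m\ge1$, such that
\[
\sqrt2\le\frac{J_{m+1}}{J_m}\le3,\qquad\sum_m\frac{2^m}{J_m}<\infty,\qquad
\omega_J(\ep):=\sum_mJ_m\min(1/n_m,\ep)\le C\omega_0(\ep).
\]
\end{lema}
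\begin{proof}
Put $\lambda(\ep)=\omega_0(\ep)/\ep$ and $b_m=2^m/\lambda(1/n_m)$. The integral of $1/\omega_0$
over $[1/n_m,1/n_{m-1}]$ is at least $\frac12b_m\log2$, so $\sum b_m<\infty$. Define $J_m$ by
$2^m/J_m=\sum_{s\ge1}b_s2^{-|s-m|/2}$. The first two assertions follow, and
$J_m\le\lambda(1/n_m)$. For $1/n_{m+1}<\ep\le1/n_m$, comparison with geometric series gives
\[
\omega_J(\ep)=\ep\sum_{s\le m}J_s+\sum_{s>m}J_s/n_s\le CJ_m\ep\le C\omega_0(\ep).
\]
On $[1/n_1,1]$, $\omega_J$ is bounded above and $\omega_0$ is bounded below.
\end{proof}

Both constructions will give $\omega\le C\omega_J$, with a constant that stays bounded when all
the $J_m$ are multiplied by a small number. Such a multiplication then gives $\omega\le\omega_0$.

In the first example multiplicativity fails through the explosion of a Markov chain. The same
mechanism causes the loss of energy in the stochastic dyadic model \cite{BFM}.

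\begin{proof}[Proof of Theorem \ref{sharp}(a)]
For each $m$ choose $2n_m$ pairwise disjoint sets $K_{m,a}\subset\{1,2,4,8,\dots\}$, each with
$n_m$ elements. Let the $a_l$ be the elements
\[
(J_m/n_m^3)^{1/2}\prod_{y\in K_{m,a}}U^{(y)},\qquad (J_m/n_m^3)^{1/2}\prod_{y\in K_{m,a}}V^{(y)},
\]
which we say have level $m$. Then $\mu(n_m)=4J_m/n_m^2$, so $\omega=4\omega_J$.

Write $r_i=c_iU_{w_i}$ and $U_{w_i}^*U_gU_{w_i}=\chi_i(g)U_g$. Put
$q_i(g)=c_i^2|\chi_i(g)-1|^2$ and $q(g)=\sum_iq_i(g)<\infty$. Then
\[
\cL U_g=-\psi(g)U_g,\qquad \psi(g)=\sum_ic_i^2(1-\chi_i(g)),\qquad2\operatorname{Re}\psi(g)=q(g),
\]
and $\delta_iU_g$ equals $q_i(g)^{1/2}U_{g+w_i}$ up to a phase. Hence $(1-\cL)\Al=\Al$, and
$\hat\cL$ generates a conservative QDS $P_t$.

Suppose that $j_t$ is an EH flow. Take $f'=0$ in (\ref{coc}), expand the right side in its Dyson
series, and compare terms of equal degree in $f$. This shows that the $p$-particle component of
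$j_t(x)(1\otimes\EXP(0))$, at times $s_1<\dots<s_p<t$ and indices $i_1,\dots,i_p$, is
\[
P_{s_1}\delta_{i_1}P_{s_2-s_1}\cdots\delta_{i_p}P_{t-s_p}(x)\in\hh .
\]
Let $u_p(t,g)$ be the squared norm of this component for $x=U_g$. Then $u_0(t,g)=e^{-tq(g)}$ and
\[
u_{p+1}(t,g)=\int_0^te^{-(t-s)q(g)}\sum_iq_i(g)\,u_p(s,g+w_i)\,ds .
\]
So the numbers $\hat u_p(g)=\int_0^\infty e^{-t}u_p(t,g)\,dt$ satisfy
\[
(1+q(g))\hat u_0(g)=1,\qquad(1+q(g))\hat u_{p+1}(g)=\sum_iq_i(g)\hat u_p(g+w_i).
\]
Since $j_t(U_g)$ is unitary, $\sum_p\hat u_p(g)=1$. Put $GF(g)=\sum_iq_i(g)(F(g+w_i)-F(g))$. If
$F\ge0$ is bounded and $F-GF\ge1$, induction on $n$ gives $\sum_{p\le n}\hat u_p\le F$, and so
$F\ge1$. We reach a contradiction by finding such an $F$ with a value less than $1$.

Let $J(u)=J_m$ on $[n_m,n_{m+1})$ and $J(u)=J_1$ for $u<n_1$. Put
\[
\varphi(s)=\int_{\max(s,1)}^\infty\frac{du}{uJ(u)},\qquad F_0(g)=\varphi(|g|).
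\]
By Lemma \ref{rates}, $\varphi$ is finite and decreases to $0$. Let $|g|=s\ge n_1$, and put
$o_m(a,k)=|\supp g\cap(K_{m,a}+k)|$. A nonzero difference of two powers of $2$ determines both of
them. Hence an ordered pair of distinct points lies in at most one of the sets $K_{m,a}+k$ of
level $m$, and
\begin{equation}\label{sidon}
\sum_{a,k}o_m(a,k)=2n_m^2s,\qquad\sum_{a,k}o_m(a,k)\big(o_m(a,k)-1\big)\le s^2 .
\end{equation}

First take the level $m$ with $n_m\le s<n_m^2$. By (\ref{sidon}), at least $n_m^2s$ pairs $(a,k)$
have $o_m(a,k)=1$. For each such pair, at least one of the two operators on $K_{m,a}+k$ has
$|\chi_i(g)-1|^2\ge\varkappa:=4\sin^2(\pi/N)$. Moreover $|g+w_i|\ge s+n_m-2\ge s+n_m/2$, and
$\varphi(s)-\varphi(s+n_m/2)\ge n_m/(4sJ_{m+1})$. These terms contribute to $GF_0(g)$ at most
\[
-n_m^2s\cdot\frac{\varkappa J_m}{n_m^3}\cdot\frac{n_m}{4sJ_{m+1}}\le-\frac\varkappa{12}.
\]

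Next, a term of any level $m$ is positive only if $|g+w_i|<s$, which requires $o_m(a,k)>n_m/2$. By
(\ref{sidon}) there are at most $4n_ms$ such pairs, so the corresponding $q_i(g)$ add up to at most
$32sJ_m/n_m^2$. If $n_m\le s/2$, then $F_0(g+w_i)-F_0(g)\le2n_m/(sJ(s/2))$, and in any case this
difference is at most $\varphi(1)$. The positive terms therefore contribute at most
\[
\frac{64}{J(s/2)}\sum_m\frac{J_m}{n_m}+64\,\varphi(1)\sum_{m:\,n_m>s/2}\frac{J_m}{n_m},
\]
which tends to $0$ as $s\to\infty$.

Thus there is $s_0$ with $GF_0(g)\le-\varkappa/24$ for $|g|\ge s_0$. Put $F=\min(1,BF_0)$, where
$B\ge24/\varkappa$ and $B\varphi(s_0)\ge1$. Where $F=1$ we have $GF\le0$. Where $F<1$ we have
$|g|>s_0$ and $GF\le B\,GF_0\le-1$. Hence $F-GF\ge1$, although $F(g)\to0$ as $|g|\to\infty$.
\end{proof}

In the second example a signal arrives from infinity in finite time. We first build it from
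qubits, without translation invariance. Level $m\ge1$ consists of $S_m$ qubits, with Pauli
matrices $\sigma^x_{m,a},\sigma^y_{m,a},\sigma^z_{m,a}$, whose averages over $a$ are
$X_m,Y_m,Z_m$. Put $\kappa_m=J_m/n_{m+1}^4$, $F_m=J_mX_m+\kappa_m(1-Z_{m+1})$ and
\begin{equation}\label{Hm}
H_m=\frac{S_m}4\{Y_m,F_m\}
=\frac{J_m}{2S_m}\sum_{a\ne b}\sigma^y_{m,a}\sigma^x_{m,b}
+\frac{\kappa_m}{2S_{m+1}}\sum_{a,b}\sigma^y_{m,a}(1-\sigma^z_{m+1,b}),
\end{equation}
where braces denote the anticommutator. The first sum is the countertwisting Hamiltonian of
\cite{KU}, used here as an amplifier. Let $H^M=H_1+\dots+H_M$, acting on the levels
$1,\dots,M+1$. Let $\xi_\pm^M$ be the product unit vector with $Z_1=\dots=Z_M=1$ and
$Z_{M+1}=\pm1$. By Lemma \ref{rates},
\[
t_0:=\sum_m\frac\pi{2J_m}\log(1+n_{m+1}^4)<\infty .
\]

\begin{lema}\label{casc}
One can choose $S_1\le S_2\le\cdots$ so that, for every $M$, the evolution
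$x(t)=e^{\ii tH^M}xe^{-\ii tH^M}$ satisfies
$\langle\xi^M_+,Z_1(t_0)\xi^M_+\rangle-\langle\xi^M_-,Z_1(t_0)\xi^M_-\rangle\ge\frac34$.
\end{lema}
\begin{proof}
Consider the classical equations
\[
\dot\theta_m=J_m\sin\theta_m+\kappa_m(1-\cos\theta_{m+1}),\qquad\theta_m(0)=0\qquad(m\le M),
\]
with $\theta_{M+1}\equiv0$ in the case $+$ and $\theta_{M+1}\equiv\pi$ in the case $-$. In the
first case every $\theta_m$ vanishes. In the second, since $2\kappa_m<J_m$, each $\theta_m$ stays
in $[0,3\pi/2]$ and cannot leave $[\pi/2,3\pi/2]$ once it is there. After $\theta_{m+1}$ has
entered the latter interval, $\dot\theta_m\ge\frac2\pi J_m\theta_m+\kappa_m$ as long as
$\theta_m\le\pi/2$. So $\theta_m$ enters it within a further time
$\frac\pi{2J_m}\log(1+J_m/\kappa_m)$. Thus $\cos\theta_1(t_0)\le0$ in the case $-$.

From $[X_m,Y_m]=2\ii Z_m/S_m$ and its cyclic permutations,
\[
\ii[H_m,X_m]=\tfrac12\{Z_m,F_m\},\quad \ii[H_m,Y_m]=-\tfrac12J_m\{Y_m,Z_m\},\quad
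\ii[H_m,Z_m]=J_mY_m^2-\tfrac12\{X_m,F_m\}.
\]
The numbers $(\sin\theta_m,0,\cos\theta_m)$ solve the differential equations with these right
sides. The only other term acting on level $m$ is $H_{m-1}$. Its commutators with $X_m,Y_m,Z_m$
have norm at most $\kappa_{m-1}S_{m-1}/S_m$, where $\kappa_0=S_0=0$. For $\xi=\xi_\pm^M$ and
$m\le M$ put
\[
e_m(t)=\|(X_m(t)-\sin\theta_m(t))\xi\|+\|Y_m(t)\xi\|+\|(Z_m(t)-\cos\theta_m(t))\xi\| .
\]
Put $e_{M+1}=0$; note that $Z_{M+1}(t)\xi=(\cos\theta_{M+1})\xi$, as $Z_{M+1}$ commutes with
$H^M$. For contractions $x,x'$ and scalars $|c|,|c'|\le1$ we have
$\|(xx'-cc')\xi\|\le\|(x-c)\xi\|+\|(x'-c')\xi\|$. Subtracting the classical from the quantum
equations therefore gives
\[
e_m(t)\le2S_m^{-1/2}+3t\,\kappa_{m-1}S_{m-1}/S_m+CJ_m\int_0^t(e_m+e_{m+1})\,ds
\]
with an absolute constant $C$. By Gronwall's lemma the suprema $\bar e_m$ over $[0,t_0]$ satisfy
$\bar e_m\le C_m(S_m^{-1/2}+S_{m-1}/S_m+\bar e_{m+1})$, where $C_m$ depends neither on $M$ nor on
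the sequence $(S_m)$. Choose the $S_m$ successively so that
$\sum_mC_1\cdots C_m(S_m^{-1/2}+S_{m-1}/S_m)\le\frac18$. Then $\bar e_1\le\frac18$ in both cases.
\end{proof}

The next lemma encodes a qubit so that $n^2$ translates of an operator of size $O(n)$ all act on
it in the same way. It is a one-dimensional arrangement of the rows and columns of the Bacon--Shor
code \cite{Ba}. From now on $\vartheta(x)$ is the sum of the absolute values of the Weyl
coefficients of $x$, which is submultiplicative.

\begin{lema}\label{code}
For $n\ge2$ let $B_n=\Z\cap(-n^2,2n^2)$. There are self-adjoint elements $s^x_n,s^y_n,s^z_n$, with
$|s_n^\bullet|\le3n$ and $\vartheta(s_n^\bullet)$ bounded in terms of $N$ only, and a
two-dimensional subspace of $(\C^N)^{\otimes B_n}$, with the following property. For
$0\le k<n^2$, the element $\tau_k(s_n^\bullet)$ lies in $\A_{B_n}$, preserves the subspace, and
acts on it as $\sigma^\bullet$.
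\end{lema}
\begin{proof}
Let $K=\{0,\dots,n-1\}$ and $K'=\{bn:-n<b\le n\}$, and put $\bar U=\prod_{y\in K}U^{(y)}$ and
$\bar V=\prod_{y\in K'}V^{(y)}$. For $0\le k,k'<n^2$ the sets $K+k$ and $K'+k'$ lie in $B_n$ and
have exactly one point in common. So $\tau_k\bar U$ and $\tau_{k'}\bar V$ satisfy the same
relations as $U$ and $V$. In particular $U\mapsto\bar U$, $V\mapsto\bar V$ defines a
representation $\pi$ of $M_N(\C)$.

The unitaries $\tau_k(\bar U)\bar U^*$ and $\tau_k(\bar V)\bar V^*$, $0\le k<n^2$, commute with
each other and with $\pi$. They generate a finite group, each element of which is some $U_g$ and
so is $1$ or has trace $0$. The average of this group is therefore a nonzero projection. Its range
is invariant under $\pi$, and there $\tau_k\circ\pi=\pi$. Take a subspace of the range on which
$\pi$ is irreducible, and identify it with $\C^N$. Place the Pauli matrices in the upper left
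corner of $M_N(\C)$, put $s_n^\bullet=\pi(\sigma^\bullet)$, and take the subspace
$\C^2\subset\C^N$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{sharp}(b)]
\emph{Step 1: encoding.} Take the $S_m$ of Lemma \ref{casc}. Encode the qubit $(m,a)$ in the block
$B_{n_m}+y_{m,a}$, where $y_{m,a}=y_m+3n_m^2a$ and the integers $y_m$ make all blocks disjoint. On
the code space, (\ref{Hm}) is the action of
\begin{align*}
\tilde H_m={}&\frac{J_m}{2S_mn_m^2}\sum_{a\ne b}\ \sum_{0\le k<n_m^2}
\tau_{y_{m,a}+k}(s^y_{n_m})\,\tau_{y_{m,b}+k}(s^x_{n_m})\\
&+\frac{\kappa_m}{2S_{m+1}}\sum_{a,b}\tau_{y_{m,a}}(s^y_{n_m})\,\tau_{y_{m+1,b}}(1-s^z_{n_{m+1}}).
\end{align*}
Group the terms of the first line according to $b-a$, and those of the second according to
$y_{m+1,b}-y_{m,a}$. The terms of a group $\alpha$ are the translates $\tau_k(\phi_\alpha)$ of one
self-adjoint element, with $k$ running through a finite set $T_\alpha\subset\Z$. We say that
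$\alpha$ has level $m$.

The first line gives fewer than $2S_m$ groups, with $|\phi_\alpha|\le6n_m$ and
$\sum\vartheta(\phi_\alpha)\le CJ_m/n_m^2$. The second gives at most $6n_{m+1}^2S_{m+1}$ groups,
with $|\phi_\alpha|\le6n_{m+1}$ and
$\sum\vartheta(\phi_\alpha)\le C\kappa_mn_{m+1}^2\le CJ_{m+1}/n_{m+1}^2$. Summing over all levels,
\begin{equation}\label{cost}
\sum_\alpha\vartheta(\phi_\alpha)\,|\phi_\alpha|\min(1,|\phi_\alpha|\ep)\le C\omega_J(\ep),
\end{equation}
where $C$ depends only on $N$.

A group $(\phi,T)$ may be replaced by the $R$ groups $(R^{-1}\tau_{bD}(\phi),T-bD)$,
$1\le b\le R$, where $D>\operatorname{diam}T$. This changes neither $\tilde H_m$ nor (\ref{cost}).
The contribution of the new groups to the function
$k\mapsto\sum_{\alpha:k\in T_\alpha}\|\phi_\alpha\|$ has $l^2$-norm $\|\phi\|(|T|/R)^{1/2}$.
Choosing $R$ large enough for each group, we may therefore assume that
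\begin{equation}\label{dilute}
\sum_k\Big(\sum_{\alpha:\,k\in T_\alpha}\|\phi_\alpha\|\Big)^2\le\frac1{16t_0}.
\end{equation}
Finally relabel each site $y$ as $5y$. The blocks, the sets $T_\alpha$ and the supports of the
$\phi_\alpha$ then lie in $5\Z$.

\emph{Step 2: switches.} Number the groups $\alpha=1,2,\dots$. Choose integers $u_\alpha\equiv2$
and $v_\alpha\equiv3\pmod5$ so that each of the \emph{clusters}
\[
T_1+u_1,\quad T_1+v_1,\quad T_2+u_2,\quad T_2+v_2,\quad\dots
\]
lies to the right of the union of its predecessors, at a distance greater than the diameter of that
union. Let $\Sigma$ be the union of all the clusters. We claim that for $k\in\Z^d$,
\begin{equation}\label{switch}
k+u_\alpha,\ k+v_\alpha\in\Sigma\cup5\Z\quad\Longrightarrow\quad k\in T_\alpha .
\end{equation}
Indeed, only the residues $0,2,3$ occur in $\Sigma\cup5\Z$, so the two points have residues $2$
and $3$. Thus $k+v_\alpha\in T_\beta+v_\beta$ for some $\beta$, and $k+u_\alpha$ lies in an earlier
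cluster. If $\beta>\alpha$, the distance between the points exceeds the diameter of a set
containing $T_\alpha+u_\alpha$ and $T_\alpha+v_\alpha$, and so exceeds $v_\alpha-u_\alpha$. If
$\beta<\alpha$, both points lie in clusters preceding $T_\alpha+v_\alpha$, so their distance is
less than $v_\alpha-u_\alpha$. Hence $\beta=\alpha$, as claimed.

Let $|0\rangle,|1\rangle$ be orthonormal eigenvectors of $V$, so that
$\vartheta(|1\rangle\langle1|)=1$. Put
\[
\Pi_\alpha=|1\rangle\langle1|^{(u_\alpha)}\,|1\rangle\langle1|^{(v_\alpha)},\qquad
w=\sum_\alpha\Pi_\alpha\phi_\alpha,\qquad r=1-\ii w .
\]
Each $\Pi_\alpha$ commutes with every $\Pi_\beta$ and every $\phi_\beta$. By (\ref{cost}), the model
with the single element $r$ has $\omega\le C\vartheta(r)\omega_J$, and
$\vartheta(r)\le1+C\omega_J(1)$. Its Lindbladian is
\begin{equation}\label{Lr}
\cL x=\sum_k\Big(\ii[\tau_kw,x]-\tfrac12[\tau_kw,[\tau_kw,x]]\Big).
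\end{equation}
For the Hamiltonian example take $h=w$, and omit the double commutators in what follows.

\emph{Step 3: the switches do not move.} Suppose that the generator of a QDS $P_t$ extends $\cL$.
Then $P_t1=1$. Fix $M$, and let $\Delta$ be the union of the blocks of level at most $M+1$. For
$y\notin\Delta$, let $\zeta_y=|1\rangle$ if $y$ lies in a cluster of a group of level at most $M$,
and $\zeta_y=|0\rangle$ otherwise. Put $Q_y=1-|\zeta_y\rangle\langle\zeta_y|^{(y)}$. Let
$\rho^M_\pm$ be the state given by the encoded vector $\xi_\pm^M$ on $\Delta$ and by
$\zeta=\bigotimes_y\zeta_y$ outside $\Delta$. For either sign put $\rho_t=\rho_\pm^M\circ P_t$.

Call $(\alpha,k)$ \emph{active} if $\alpha$ has level at most $M$ and $k\in T_\alpha$. In that case
$\tau_k\phi_\alpha\in\A_\Delta$ and $\tau_k(\Pi_\alpha)\zeta=\zeta$. If $(\alpha,k)$ is not active,
then (\ref{switch}) and the disjointness of the clusters show that $\tau_k\Pi_\alpha\le Q_{y'}$ for
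some $y'\notin\Delta$.

Let $y\notin\Delta$. As $Q_y$ commutes with every $\tau_k\Pi_\alpha$,
\[
\cL Q_y=\sum_{\alpha,k}\tau_k(\Pi_\alpha)\,b_{\alpha,k},\qquad
b_{\alpha,k}=\ii[\tau_k\phi_\alpha,Q_y]-\tfrac12[\tau_kw,[\tau_k\phi_\alpha,Q_y]].
\]
Here $b_{\alpha,k}$ commutes with $\tau_k\Pi_\alpha$ and has norm at most
$2(1+\|w\|)\|\phi_\alpha\|$. It vanishes unless $y\in\supp\tau_k\phi_\alpha$, and in that case
$(\alpha,k)$ is not active. It follows that $\varrho(t)=\sup_{y\notin\Delta}\rho_t(Q_y)$ satisfies
\[
\varrho(t)\le2(1+\|w\|)\sum_\alpha\|\phi_\alpha\|\,|\phi_\alpha|\int_0^t\varrho(s)\,ds .
\]
The sum is finite by (\ref{cost}), so $\varrho=0$.

\emph{Step 4: conclusion.} By Step 3, $\rho_t$ is given by a density matrix on the subspace
$(\C^N)^{\otimes\Delta}\otimes\zeta$ of the product representation. Each $\tau_kw$ preserves this
subspace and acts on it as $w_k=\sum\tau_k\phi_\alpha$, the sum being over those $\alpha$ for which
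$(\alpha,k)$ is active. Hence on $\A_\Delta$ we have $\rho_t=\rho_0\circ e^{t\cL_M}$, where
$\cL_M$ is given by (\ref{Lr}) with $w_k$ in place of $\tau_kw$.

Now $\sum_kw_k=\tilde H_1+\dots+\tilde H_M$, and by (\ref{dilute}) the double commutator part of
$\cL_M$ has norm at most $1/(8t_0)$. By Duhamel's formula, $e^{t_0\cL_M}$ is within $\frac18$ of the
Hamiltonian evolution. Let $x$ be the encoded observable $Z_1$, which has norm at most $1$ and does
not depend on $M$. Lemma \ref{casc} gives
\[
(\rho^M_+-\rho^M_-)(P_{t_0}x)\ge\tfrac34-\tfrac14=\tfrac12\qquad\text{for every }M .
\]
But the two states differ only on the blocks of level $M+1$, and these eventually avoid any finite
set. So $\rho_+^M-\rho_-^M\to0$ weak$^*$ on $\A$, a contradiction.
\end{proof}

\begin{coro}
For every $\beta>0$ there is $r=\sum_gc_gU_g$ with
$\sum_g|c_g|\,|g|^2/\log^{1+\beta}(2+|g|)<\infty$ whose Lindbladian does not extend to the
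generator of a QDS on $\A$.
\end{coro}
\begin{proof}
Take $\omega_0(\ep)=\ep\log^{1+\beta/2}(e/\ep)$ in Theorem \ref{sharp}(b). Then
$\sum_{n\le n_m}n^2\mu(n)\le n_m\omega(1/n_m)\le C2^{m(1+\beta/2)}$. So the terms with
$n_{m-1}<|g|\le n_m$ contribute at most $C2^{-m\beta/2}$ to the series.
\end{proof}

\begin{rmrk}
Theorem \ref{sharp} shows that (\ref{O}) is optimal as a condition on the modulus; it does not
make (\ref{O}) necessary for an individual model. Part (a) uses infinitely many $a_l$, and it
concerns the equation (\ref{EH}), not dilations with conservation terms. We do not know whether a
single $r$ can have a semigroup and no flow.
\end{rmrk}

\begin{rmrk}\label{dgs}
In example (a) the $j_t^\nu(x)$ still converge weakly, by (\ref{coc}) and the Trotter--Kato
theorem. So (\ref{EH}) has a unique solution, which is a unital completely positive cocycle but is
not multiplicative. For $N=2$ the semigroup is symmetric on $L^2(\A,tr)$, and the $\delta_i$ are
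uniformly bounded on $L^1(\A,tr)$. The example thus appears to satisfy the hypotheses of the general
homomorphism theorem \cite[Theorem 3.1]{DGS}, in the arXiv version. The proof of that theorem uses a
lemma asserting that $(A+T)(D)$ is total whenever $D$ and $A(D)$ are total and $\|Tx\|<\|Ax\|$ on
$D$. This lemma fails in $\C^2$, for $A=1$, $D=\{(1,1),(1,-1)\}$ and $T(x_1,x_2)=(0,-x_2)$. Nothing
from \cite{DGS} is used here, and the existence of dilations within Matsui's class is in any case
given by Corollary \ref{log}.
\end{rmrk}

\section{Covariance of the EH flow}

The automorphism $\tau_k$ is implemented by a unitary on $\hh$. The shift
$(l,k')\mapsto(l,k'+k)$ of $I$ gives a unitary $s_k$ on $l^2(I)$ and, by second quantization, a
unitary on $\Gamma$. Let $\sigma_k$ be conjugation by the tensor product of the unitaries on $\hh$
and $\Gamma$. As in \cite{GSS}, covariance is a consequence of uniqueness.

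\begin{thm}
Under (\ref{O}), $\sigma_k\circ j_t=j_t\circ\tau_k$ for all $k\in\Z^d$ and $t\ge0$.
\end{thm}
\begin{proof}
We have $\tau_k\cL\tau_{-k}=\cL$ and $\tau_k\Theta_{c,c'}\tau_{-k}=\Theta_{s_kc,s_kc'}$. Hence
$\sigma_k\circ j_t\circ\tau_{-k}$ satisfies (\ref{weak}), and it equals $j_t$ by Theorem
\ref{main}(b).
\end{proof}

\section{Ergodicity of the EH flow}

The next statement was given in \cite{GSS} for the semigroups associated with partial states and
for their small single-site perturbations. It now applies, in particular, to all the ergodic
perturbations considered in \cite{Ma}.

\begin{thm}
Assume (\ref{O}), and suppose that there is a state $\psi$ with $\|P_t(x)-\psi(x)1\|\to0$ as
$t\to\infty$ for all $x\in\A$. Then $j_t(x)\to\psi(x)1$ in the weak operator topology for all
$x\in\A$.
\end{thm}
\begin{proof}
Let $f,f'\in\mathcal S$ vanish after the time $s$. For $t\ge s$, (\ref{coc}) gives
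$E_f^*j_t(x)E_{f'}=E_f^*j_s(P_{t-s}x)E_{f'}$, which tends to $\psi(x)E_f^*E_{f'}$. The result
follows because $\|j_t(x)\|\le\|x\|$ and the vectors $u\otimes\EXP(f)$ are total.
\end{proof}

\end{document}
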